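\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\def\bbQ{\mathbb{Q}}
\def\bbZ{\mathbb{Z}}
\def\bbN{\mathbb{N}}
\def\bbF{\mathbb{F}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\U{\mathrm{U}(1)}
\def\Ad{\mathrm{Ad}}
\def\Aut{\mathrm{Aut}}
\def\Res{\mathrm{Res}}
\def\Sp{\mathrm{Sp}}
\def\Fr{\mathrm{Fr}}
\def\id{\mathrm{id}}
\def\tp{\mathrm{tp}}
\def\rf{\mathrm{rf}}
\def\ind{\mathrm{ind}}
\def\sk{\vspace{1mm}}
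\newcommand\ovr[1]{\overline{#1}}

\title{Realization of anomalies for infinite symmetry groups\\ of quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent This paper studies which 't Hooft anomalies $\omega\in H^3(G;\U)$ of a finitely presented group $G$ are realized by quantum cellular automata on a spin chain of bounded on-site dimension. The known determinant obstruction is shown to be incomplete. The main tool is a rectification theorem that replaces an arbitrary action by a spatially periodic one over a finite field. It implies that every anomaly is inflated from the largest residually finite quotient of $G$. It also solves the realization problem for actions of uniformly bounded range (when $H_3(G;\bbZ)$ is finitely generated) and for mixed anomalies of Lieb-Schultz-Mattis type: in both cases the realizable classes are precisely those that come from finite quotients. The results are illustrated by anomalies of finite order, of an amenable group and of an arithmetic group, that no such spin chain can carry.
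\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
A symmetry of a quantum spin chain is an action $\alpha$ of a group $G$ on the algebra of local observables by {\em quantum cellular automata} (QCAs), i.e.\ by automorphisms that enlarge supports only by a bounded distance. The basic invariant of such an action is its {\em anomaly} $\omega_\alpha\in H^3(G;\U)$ \cite{CLW,ElseNayak}, which obstructs restricting the symmetry to a half-chain. Kapustin and Sopenko \cite{KS} defined this class for arbitrary groups and proved that it obstructs invariant gapped ground states, generalizing the Lieb-Schultz-Mattis theorem. See also \cite{CGT,JiYang} for related invariants in higher dimensions. Throughout this paper, a spin chain has {\em bounded} on-site dimension, but neither the chain nor the action is assumed to be translation invariant.
\sk

The {\em realization problem} asks which classes in $H^3(G;\U)$ are anomalies of spin chains. For finite groups all of them are, and the anomaly even classifies the actions up to stable equivalence \cite{Bols}. For infinite groups, which appear as soon as translations or dualities are among the symmetries, there is a determinant obstruction due to Liu \cite{Liu}: the values of $\omega_\alpha$ on integral $3$-cycles are roots of unity. The same problem is studied in operator algebras, where the half-chain is a UHF algebra and no locality condition is imposed. In that setting the determinant obstruction was found earlier by Evington and Gir\'on Pacheco \cite{EGP}, and Izumi conjectured that every class of finite order of every countable group is realized \cite[Section 2]{Izumi}. This leads to the question of whether every class of finite order is realized on a spin chain.
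\sk

The main goal of this paper is to answer this question in the negative and to identify the additional obstruction, which comes from the finite quotients of $G$. We call a class {\em inflated} from a quotient $G\to Q$ if it is pulled back along this map. For a finitely presented group $G$, we shall prove the following results.
\begin{enumerate}[(a)]
\item Every anomaly of $G$ on a spin chain is inflated from the largest residually finite quotient of $G$ (Theorem \ref{theo:rf}).
\item Suppose that $H_3(G;\bbZ)$ is finitely generated. Then a class is the anomaly of an action whose range is bounded uniformly in $g\in G$ if and only if it is inflated from a finite quotient (Theorem \ref{theo:uniform}).
\item Suppose that $G=\bbZ\times N$. Then a class in $H^2(N;\U)$ is the mixed anomaly of an action, with no uniform bound on the range required, if and only if it is inflated from a finite quotient of $N$ (Theorem \ref{theo:mixed}).
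\end{enumerate}
As a consequence, we obtain unrealizable classes of finite order for a group with a finite $3$-dimensional classifying space, for an elementary amenable group that acts faithfully on a spin chain, and for $\bbZ\times\Sp_{2n}(\bbZ)$. We also show that (a) fails for finitely generated groups. We do not determine the realizable classes of every finitely presented group when the range is not uniformly bounded, see Remark \ref{rem:open}.
\sk

All three results follow from the Rectification Theorem \ref{theo:rectification}. Loosely speaking, an action of a finitely presented group is an infinite sequence of gates subject to finitely many algebraic conditions that repeat along the chain, and the value of the anomaly on a cycle is one more condition of this kind. A solvable system of this type need not have periodic solutions over $\bbC$, but it always has one over a finite field. A periodic action can then be wrapped around a ring, which produces finite quotients of $G$. The periodic solution is obtained from Hrushovski's theorem on correspondences and the Frobenius map \cite{Hrushovski,Varshavsky}. The idea of using Frobenius-twisted fixed points to produce finite quotients is due to Borisov and Sapir \cite{BorisovSapir}, and the passage to rings is the quantum analog of the proof that automorphism groups of full shifts are residually finite \cite{BLR}. The proof of (c) uses moreover the description of mixed anomalies by rings with a symmetry defect, which is familiar in physics \cite{ChengSeiberg,Seifnashri}.
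\sk

The paper is organized as follows: In Section \ref{sec:anomalies} we recall the anomaly, in a form that applies over any field, together with the known results on its realization. Section \ref{sec:periodic} proves the existence of periodic solutions for local algebraic rules. In Section \ref{sec:rectification} we prove the rectification theorem and deduce (a) and (b). Mixed anomalies are treated in Section \ref{sec:mixed}, and Section \ref{sec:examples} contains the examples.


\section{\label{sec:anomalies}Anomalies of spin chains over a field}
In this section we shall fix our conventions. Let $\bbK$ be a field and $d\geq 1$ an integer. The algebra of local observables is the algebraic tensor product
\begin{flalign}
\AAA\,=\,\AAA_\bbK\,:=\,\bigotimes_{x\in\bbZ} M_d(\bbK)\quad,
\end{flalign}
and $\AAA(I)\subseteq\AAA$ denotes the subalgebra of observables supported in $I\subseteq\bbZ$. Its commutant is $\AAA(\bbZ\setminus I)$. A chain with varying but bounded on-site dimensions is brought to this form by adding tensor factors on which the symmetry acts trivially. We shall also freely {\em block} the chain, i.e.\ group a fixed number of consecutive sites into one. Neither operation changes the anomaly defined below.
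\sk

A $\bbK$-algebra automorphism of $\AAA$ has {\em range} at most $r$ if it maps $\AAA(\{x\})$ into $\AAA([x-r,x+r])$, for all $x\in\bbZ$. It is a {\em QCA} if both it and its inverse have finite range. A {\em layer} of parity $\epsilon\in\{0,1\}$ is a QCA of the form
\begin{flalign}\label{eqn:layer}
\prod_{x\in\bbZ}\Ad(a_x)\quad,\qquad a_x\in\AAA(\{2x+\epsilon,2x+\epsilon+1\})^\times\quad,
\end{flalign}
and we call $a_x$ its {\em gate with index $x$}. A {\em circuit} is a QCA that, after blocking, is a finite product of layers. A layer becomes a product of two layers under any further blocking, hence finitely many circuits can always be written with respect to a common blocking.
\sk

By a {\em spin chain action} of a discrete group $G$ we mean an action $\alpha$ on $\AAA_\bbC$, for some $d$, by QCAs that are $\ast$-automorphisms. We say that an action has {\em uniform range} if there exists $r$ such that every $\alpha_g$ has range at most $r$.
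\begin{rem}\label{rem:index}
It suffices to consider actions by circuits. Indeed, by \cite{GNVW} there is an index homomorphism $\ind$ from the $\ast$-preserving QCAs to the subgroup of $\bbQ_{>0}$ generated by the primes dividing $d$, and its kernel consists of the circuits with unitary gates. Tensoring $\alpha$ with the action by shifts of index $\ind(\alpha_g)^{-1}$ on auxiliary chains of prime dimensions gives an action by circuits, and the anomaly of $\alpha$ is by definition the anomaly of the latter \cite{KS}. The index is bounded in terms of $d$ and the range. For an action of uniform range, $\ind(\alpha_G)$ is therefore a bounded subgroup of $\bbQ_{>0}$, hence trivial, so that $\alpha$ is already an action by circuits.
\end{rem}

A {\em truncation} of a QCA $\gamma$ is a QCA $\gamma^+$ that agrees with the identity on $\AAA((-\infty,-a])$ and with $\gamma$ on $\AAA([a,\infty))$, for some $a$. Products and inverses of truncations are truncations of the corresponding products and inverses. A circuit can be truncated by deleting all gates to the left of a chosen cut. If an automorphism fixes $\AAA(\bbZ\setminus I)$ pointwise, with $I$ finite, then it preserves the commutant $\AAA(I)$. By the Skolem-Noether theorem it is then of the form $\Ad(u)$, with $u\in\AAA(I)^\times$ unique up to a scalar.
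\sk

Let now $\alpha$ be an action of $G$ by circuits on $\AAA_\bbK$ and choose truncations $\alpha_g^+$. By the previous paragraph, there exist $u(g,h)\in\AAA^\times$ and $\omega(g,h,k)\in\bbK^\times$ such that
\begin{subequations}
\begin{flalign}
\alpha_g^+\,\alpha_h^+\,&=\,\Ad(u(g,h))\,\alpha^+_{gh}\quad,\label{eqn:u}\\
\alpha_g^+(u(h,k))\,u(g,hk)\,&=\,\omega(g,h,k)\,u(g,h)\,u(gh,k)\quad.\label{eqn:omega}
\end{flalign}
\end{subequations}
This is the standard obstruction cocycle of an outer action, see e.g.\ \cite{KS,Izumi}. Its class in $H^3(G;\bbK^\times)$ does not depend on the choices, and it is natural with respect to group homomorphisms and field extensions. We write $H_n(G):=H_n(G;\bbZ)$ and denote by
\begin{flalign}
\omega_\alpha\,:\,H_3(G)~\longrightarrow~\bbK^\times
\end{flalign}
the evaluation of this class on homology. For a spin chain action one may choose $u(g,h)$ unitary, so that $\omega$ takes values in $\U$. Because $\U$ is divisible, we have $H^n(G;\U)=\mathrm{Hom}(H_n(G),\U)$, and we identify $\omega_\alpha$ with the anomaly. Divisibility also allows us to extend characters from subgroups, which gives the following criterion.
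\begin{lem}\label{lem:inflation}
A class in $H^n(G;\U)$ is inflated from a quotient $G\to Q$ if and only if it is trivial on the kernel of $H_n(G)\to H_n(Q)$.
\end{lem}

We shall need two known results. The first one is the realization of anomalies of finite groups \cite{CLW,Bols}.
\begin{propo}\label{propo:finite}
For a finite group $Q$, every class in $H^3(Q;\U)$ is the anomaly of a spin chain action. Hence every class in $H^3(G;\U)$ that is inflated from a finite quotient is the anomaly of a spin chain action of uniform range.
\end{propo}
The second one is the determinant obstruction \cite{EGP,Liu}. We include the short proof of the version that we use.
\begin{lem}\label{lem:det}
For every spin chain action $\alpha$ and $z\in H_3(G)$, the value $\omega_\alpha(z)$ is a root of unity.
\end{lem}
\begin{proof}
Represent $z$ by a cycle in the bar complex. It involves finitely many instances of \eqref{eqn:omega}. Choose the truncations to be circuits, and choose a finite interval $I$ such that all terms in these instances lie in $\AAA(I)$ and such that $\alpha_g^+(u(h,k))$ is conjugate to $u(h,k)$ within $\AAA(I)$. Rescale the relevant $u$'s to have determinant $1$ in $\AAA(I)\cong M_D(\bbC)$. Taking determinants in \eqref{eqn:omega} then gives $\omega_\alpha(z)^D=1$.
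\end{proof}


\section{\label{sec:periodic}Periodic solutions of local algebraic rules}
The aim of this section is to prove the algebro-geometric result behind our rectification theorem. A {\em local rule} is a first-order formula $\varphi(y_1,\dots,y_\ell)$ in the language of rings, without parameters, in which each $y_i$ is a $\nu$-tuple of variables. Given an algebraically closed field $\bbK$, a sequence $(c_x)_{x\in\bbZ}$ in $\bbK^\nu$ {\em obeys} $\varphi$ if $\varphi(c_{x+1},\dots,c_{x+\ell})$ holds for all $x\in\bbZ$. By quantifier elimination, $\varphi$ is equivalent, simultaneously in all algebraically closed fields, to a Boolean combination of polynomial equations with integer coefficients. The rule $y_2=y_1+1$ shows that a rule which can be obeyed over $\bbC$ need not have periodic solutions in characteristic $0$.
\sk

We shall use the following theorem of Hrushovski \cite{Hrushovski}, in the form proven by Varshavsky \cite[Theorem 0.1]{Varshavsky}. We denote by $\Fr$ the map that raises all coordinates to the $q$-th power.
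\begin{theo}\label{theo:HV}
Let $X$ and $C$ be irreducible schemes of finite type over $\ovr{\bbF}_q$, with $X$ defined over $\bbF_q$, and let $\pi_1,\pi_2:C\to X$ be dominant morphisms. Then, for every sufficiently large $m$, there exists $b\in C(\ovr{\bbF}_q)$ such that $\pi_2(b)=\Fr^m(\pi_1(b))$.
\end{theo}

An infinite solution of a local rule does not directly provide a correspondence with two dominant projections. We shall extract one by a recurrence argument.
\begin{propo}\label{propo:periodic}
Suppose that some sequence in $\bbC^\nu$ obeys the local rule $\varphi$. Then there exist a prime $p$ and a periodic sequence in $\ovr{\bbF}_p^{\,\nu}$ that obeys $\varphi$.
\end{propo}
\begin{proof}
Taking $\ell$ consecutive entries as a new entry, and adding to the rule that consecutive new entries overlap correctly, we may assume that $\ell=2$. We write $E(\bbK)\subseteq\bbK^\nu\times\bbK^\nu$ for the set defined by $\varphi$.
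\sk

Let $\mathcal{S}$ be the prime spectrum of the polynomial ring over $\ovr{\bbQ}$ in $\nu$ variables, endowed with the constructible topology. This is a compact Hausdorff space in which all constructible subsets are open and closed. For $a\in\bbC^\nu$, we denote by $\tp(a)\in\mathcal{S}$ the ideal of polynomials vanishing at $a$. Every point of $\mathcal{S}$ is of this form, and $\tp(a)=\tp(a^\prime)$ if and only if $a$ and $a^\prime$ are related by an automorphism of $\bbC$ over $\ovr{\bbQ}$. The set
\begin{flalign}
\widehat{E}\,:=\,\big\{(\tp(a),\tp(b))\,:\,(a,b)\in E(\bbC)\big\}\,\subseteq\,\mathcal{S}\times\mathcal{S}
\end{flalign}
is closed, because it is the continuous image of a constructible, hence compact, subset of the analogous spectrum in $2\nu$ variables. It follows that
\begin{flalign}
\Omega\,:=\,\big\{\xi\in\mathcal{S}^\bbZ\,:\,(\xi_x,\xi_{x+1})\in\widehat{E}\text{ for all }x\in\bbZ\big\}
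\end{flalign}
is compact and shift invariant. It is non-empty by hypothesis, so it contains a minimal non-empty closed invariant subset $\Omega_0$.
\sk

Choose $\xi\in\Omega_0$ such that the irreducible variety $X$ defined by $\xi_0$ has the least possible dimension. The set $\{\eta\in\Omega_0:\eta_0\supseteq\xi_0\}$ is an open neighborhood of $\xi$. Each of its elements satisfies $\eta_0=\xi_0$, because a strictly larger prime ideal defines a variety of smaller dimension. By minimality of $\Omega_0$, the forward orbit of $\xi$ returns to this neighborhood, hence $\xi_n=\xi_0$ for some $n\geq 1$. Using that $E(\bbC)$ is invariant under field automorphisms, we can choose successively $a_0,\dots,a_n\in\bbC^\nu$ with $\tp(a_i)=\xi_i$ and $(a_i,a_{i+1})\in E(\bbC)$.
\sk

Consider the irreducible variety over $\ovr{\bbQ}$ with generic point $(a_0,\dots,a_n)$. The constructible conditions $(y_i,y_{i+1})\in E$, for $0\leq i<n$, hold at the generic point and hence on a dense open subset $C$. Because $\tp(a_0)=\tp(a_n)=\xi_0$, the projections to the first and to the last entry are dominant morphisms $\pi_1,\pi_2:C\to X$. These data are defined over a number field and we may reduce them modulo almost all of its primes. For almost all primes, the reductions of $C$ and $X$ are geometrically irreducible, both projections remain dominant and the conditions $(y_i,y_{i+1})\in E$ continue to hold on $C$, see \cite[Sections 9.5--9.7]{EGA}. Fix such a prime, with residue field $\bbF_q$. Theorem \ref{theo:HV} provides $m\geq 1$ and $b_0,\dots,b_n\in\ovr{\bbF}_q^{\,\nu}$ such that
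\begin{flalign}
(b_i,b_{i+1})\in E(\ovr{\bbF}_q)\quad,\qquad b_n\,=\,\Fr^m(b_0)\quad.
\end{flalign}
We extend this to a sequence indexed by $\bbZ$ by setting $b_{x+n}=\Fr^m(b_x)$. This sequence obeys $\varphi$ because $\Fr$ is a field automorphism. It is periodic because the coordinates of $b_0,\dots,b_n$ lie in a finite field.
\end{proof}


\section{\label{sec:rectification}Rectification theorem for finitely presented groups}
In this section we shall encode actions and their anomalies by local rules. Let $G=\langle S\,\vert\,R\rangle$ be a finitely presented group, let $F$ be the free group on $S$ and let $\alpha$ be a spin chain action of $G$. By Remark \ref{rem:index}, after blocking we may write each $\alpha_s$, for $s\in S$, as a finite product of layers \eqref{eqn:layer}. We fix the number and the parities of these layers, and we collect the matrix entries of all gates with index $x$ into one tuple $c_x\in\bbC^\nu$.
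\sk

Conversely, any sequence $c=(c_x)_{x\in\bbZ}$ in $\bbK^\nu$ whose gates are invertible assigns a circuit to each $s\in S$. Since $F$ is free, we obtain homomorphisms
\begin{flalign}
\rho_c\,:\,F~\longrightarrow~\Aut(\AAA_\bbK)\quad,\qquad \rho_c^x\,:\,F~\longrightarrow~\Aut(\AAA_\bbK)\quad,
\end{flalign}
where $\rho^x_c$ is defined by keeping only the gates with index $\geq x$. Each $\rho_c^x(f)$ is a truncation of $\rho_c(f)$. We shall repeatedly use the following {\em light cone property}: For fixed $f\in F$, the automorphisms $\rho_c(f)$ and $\rho_c^x(f)$ act on $\AAA(I)$, for a finite interval $I$, as conjugation by a product of gates and their inverses that lie within a bounded distance of $I$. The bound does not depend on $\bbK$, $c$, $x$ or $I$.
\sk

We call an action $\beta$ of $G$ on $\AAA_\bbK$ {\em periodic} if it is induced by $\rho_c$ for a periodic sequence $c$. The following is the main technical result of this paper.
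\begin{theo}\label{theo:rectification}
Let $\alpha$ be a spin chain action of a finitely presented group $G$ and let $A\subseteq H_3(G)$ be a finitely generated subgroup. Then there exist a finite field $\bbK$ and a periodic action $\beta$ of $G$ on $\AAA_\bbK$ such that
\begin{flalign}\label{eqn:kernels}
A\cap\ker\omega_\beta\,=\,A\cap\ker\omega_\alpha\quad.
\end{flalign}
If $\alpha$ has uniform range, then $\beta$ can be chosen to have uniform range too.
\end{theo}
\begin{proof}
Let $z_1,\dots,z_j$ be cycles in the bar complex whose classes generate $A$. By Lemma \ref{lem:det}, the group $\omega_\alpha(A)$ is finite cyclic. Denote its order by $n$, choose a generator $\zeta_0$ and write $\omega_\alpha(z_i)=\zeta_0^{e_i}$. Let $T$ be the finite set of triples $(g,h,k)$ that occur in the $z_i$, and let $P$ be the finite set of pairs that occur as arguments of $u$ in the corresponding instances of \eqref{eqn:omega}. We choose a section $\sigma:G\to F$ and set
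\begin{flalign}\label{eqn:rgh}
r(g,h)\,:=\,\sigma(g)\,\sigma(h)\,\sigma(gh)^{-1}\,\in\,F\quad.
\end{flalign}
For a sequence $c$ over an algebraically closed field, consider the following conditions at $x\in\bbZ$:
\begin{enumerate}[(L1)]
\item The gates in $c_x$ are invertible.
\item For all $r\in R$, the automorphism $\rho_c(r)$ is the identity on $\AAA(\{2x,2x+1\})$.
\end{enumerate}
They hold at all $x$ if and only if $\rho_c$ is defined and descends to an action $\beta$ of $G$. In this case $\rho_c(r(g,h))=\id$. By the light cone property, there is then a number $b$, independent of the field, of $c$ and of $x$, such that $\rho_c^x(r(g,h))$ fixes every on-site algebra outside of $I_x:=[2x-b,2x+b]$ pointwise, for all $(g,h)\in P$. Our third condition at $x$ is:
\begin{enumerate}[(L1)]
\setcounter{enumi}{2}
\item There exist $u(g,h)\in\AAA(I_x)^\times$ for $(g,h)\in P$, non-zero scalars $\omega(g,h,k)$ for $(g,h,k)\in T$ and a scalar $\zeta$ of multiplicative order exactly $n$ with the following properties: The automorphisms $\rho^x_c(r(g,h))$ and $\Ad(u(g,h))$ agree on $\AAA(I_x)$, the identity \eqref{eqn:omega} holds on $T$ with $\alpha_g^+$ replaced by $\rho_c^x(\sigma(g))$, and $\omega(z_i)=\zeta^{e_i}$ for all $i$.
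\end{enumerate}
Suppose that (L1) and (L2) hold everywhere. Then elements $u(g,h)$ with the first property exist, and any such elements satisfy \eqref{eqn:u} on all of $\AAA$ for the truncations $\beta_g^+:=\rho_c^x(\sigma(g))$. Hence (L3) at $x$ states precisely that
\begin{flalign}\label{eqn:values}
\omega_\beta(z_i)\,=\,\zeta^{e_i}\quad\text{for all $i$ and some $\zeta$ of order $n$}\quad.
\end{flalign}
This statement does not depend on $x$. In particular, the complex sequence that describes $\alpha$ satisfies (L1), (L2) and (L3) at every $x$.
\sk

If every $\alpha_g$ has range at most $r_0$, we impose a further condition at $x$:
\begin{enumerate}[(L1)]
\setcounter{enumi}{3}
\item For each $y\in\{2x,2x+1\}$, there exists a linear subspace $V$ with $\AAA(\{y\})\subseteq V\subseteq\AAA([y-r_0,y+r_0])$ such that $\rho_c(s)V\subseteq V$, for all $s\in S$.
\end{enumerate}
For $\alpha$ this is satisfied by the span of all $\alpha_g(\AAA(\{y\}))$. Conversely, such a $V$ is finite-dimensional and hence invariant under all of $F$. So (L4) at all $x$ implies that every $\beta_g$ has range at most $r_0$.
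\sk

By the light cone property, the conditions at $x$ involve only the entries $c_y$ with $\vert y-x\vert$ bounded. They quantify over a bounded number of scalars, namely the entries of inverse gates, of the $u(g,h)$ and of vectors spanning $V$, together with $\omega$ and $\zeta$. Shifting $c$ by one step corresponds to translating the chain by two sites, so they have the same form for all $x$. Their conjunction is therefore a local rule, and Proposition \ref{propo:periodic} provides a periodic solution $c$ over some $\ovr{\bbF}_p$. Its entries generate a finite field $\bbK$, over which the resulting action $\beta$ is defined. By \eqref{eqn:values}, the class of $\sum_i m_i\,z_i$ lies in $\ker\omega_\beta$ if and only if $n$ divides $\sum_i m_i\,e_i$. The same is true for $\omega_\alpha$, which proves \eqref{eqn:kernels}.
\end{proof}

The advantage of a periodic action is that it can be wrapped around a ring. Let $\beta$ be periodic over a finite field $\bbK$, let $L$ be a multiple of the period and consider the finite matrix algebra
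\begin{flalign}\label{eqn:ring}
\BBB_L\,:=\,\bigotimes_{y\in\bbZ/2L}M_d(\bbK)\quad.
\end{flalign}
Multiplying, layer by layer, the gates of $s\in S$ with indices in $\bbZ/L$ gives an element $U_s\in\BBB_L^\times$, and thereby a homomorphism $U:F\to\BBB_L^\times$. Fix $f\in F$. For $L$ sufficiently large, the light cone of a site does not wrap around the ring, so $\Ad(U_f)$ and $\rho_c(f)$ act on each on-site algebra by the same formula. Hence
\begin{flalign}\label{eqn:wrapping}
\rho_c(f)=\id\quad\Longleftrightarrow\quad U_f\in\bbK^\times\quad,
\end{flalign}
for all multiples $L$ of the period that exceed a bound depending on $f$.
\sk

We denote by $\Res(G)$ the intersection of all finite index normal subgroups of $G$, so that $G_\rf:=G/\Res(G)$ is the largest residually finite quotient. With these preparations, we can prove our first two main results.
\begin{theo}\label{theo:rf}
The anomaly of every spin chain action of a finitely presented group $G$ is inflated from $G_\rf$.
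\end{theo}
\begin{proof}
Let $z$ lie in the kernel of $H_3(G)\to H_3(G_\rf)$ and let $\beta$ be the periodic action that Theorem \ref{theo:rectification} provides for the subgroup generated by $z$. Applying \eqref{eqn:wrapping} to the finitely many $r\in R$, we find that $\Ad\circ U$ descends to a homomorphism from $G$ to the finite group $\Aut(\BBB_L)$, for all large $L$. If $f\in F$ represents an element of $\Res(G)$, it follows that $U_f$ is a scalar for all large $L$, hence $\rho_c(f)=\id$ by \eqref{eqn:wrapping}. So $\beta$ factors through $G_\rf$, and $\omega_\beta(z)=1$ by naturality. From \eqref{eqn:kernels} we obtain $\omega_\alpha(z)=1$, and Lemma \ref{lem:inflation} completes the proof.
\end{proof}

\begin{theo}\label{theo:uniform}
Let $G$ be a finitely presented group such that $H_3(G)$ is finitely generated. A class in $H^3(G;\U)$ is the anomaly of a spin chain action of uniform range if and only if it is inflated from a finite quotient of $G$.
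\end{theo}
\begin{proof}
One direction is Proposition \ref{propo:finite}. For the other, let $\alpha$ have uniform range and apply Theorem \ref{theo:rectification} with $A=H_3(G)$. All $\beta_g$ commute with a fixed non-trivial translation and have range at most $r_0$. Over a finite field there are only finitely many such automorphisms, hence $Q:=\beta(G)$ is finite. The kernel of $H_3(G)\to H_3(Q)$ is contained in $\ker\omega_\beta=\ker\omega_\alpha$, and we conclude by Lemma \ref{lem:inflation}.
\end{proof}

For many groups the hypothesis on the range can be removed. Recall that a group is {\em good} in the sense of Serre \cite[Section I.2.6]{Serre} if its cohomology with finite coefficients agrees with that of its profinite completion. In particular, every class with coefficients in $\bbZ/n$ is then inflated from a finite quotient.
\begin{cor}\label{cor:good}
Let $G$ be finitely presented and suppose that $G_\rf$ is good and $H_3(G_\rf)$ is finitely generated. A class in $H^3(G;\U)$ is the anomaly of a spin chain action if and only if it is inflated from a finite quotient of $G$.
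\end{cor}
\begin{proof}
By Theorem \ref{theo:rf} and Lemma \ref{lem:det}, an anomaly defines a homomorphism from the image of $H_3(G)\to H_3(G_\rf)$ to the divisible group of roots of unity. Extend it to $H_3(G_\rf)$. The extension has finite cyclic image, so by the universal coefficient theorem it comes from $H^3(G_\rf;\bbZ/n)$ for some $n$, and hence from a finite quotient. The converse is Proposition \ref{propo:finite}.
\end{proof}


\section{\label{sec:mixed}Mixed anomalies and rings with a defect}
Theorem \ref{theo:rf} imposes no restriction on residually finite groups. The aim of this section is to derive an obstruction that does, without assuming uniform range. Let $G=\bbZ\times N$ and denote by $t$ the generator of $\bbZ$. By the K\"unneth theorem, $H_3(G)=H_3(N)\oplus\big(t\times H_2(N)\big)$, where the cross product is given on the bar complex by
\begin{flalign}\label{eqn:shuffle}
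t\times[g\vert h]\,=\,[t\vert g\vert h]-[g\vert t\vert h]+[g\vert h\vert t]\quad.
\end{flalign}
The {\em mixed anomaly} of a spin chain action $\alpha$ is the class in $H^2(N;\U)$ defined by $z\mapsto\omega_\alpha(t\times z)$. When $t$ acts by translation and $N$ acts on-site, this is the class that appears in the Lieb-Schultz-Mattis theorem \cite{KS}.
\sk

We first compute this class in terms of a defect. Let $\alpha$ be an action of $G$ by circuits over any field and let $\theta$ be a truncation of $\alpha_t$. For $g\in N$, the commutator of $\theta$ and $\alpha_g$ is the identity both far to the left and far to the right. Hence there exist $w_g\in\AAA^\times$, with $w_1=1$, and $\mu(g,h)\in\bbK^\times$ such that
\begin{flalign}\label{eqn:defect}
\theta\,\alpha_g\,=\,\Ad(w_g)\,\alpha_g\,\theta\quad,\qquad w_{gh}\,=\,\mu(g,h)\,w_g\,\alpha_g(w_h)\quad.
\end{flalign}
\begin{lem}\label{lem:defect}
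For every $2$-cycle $z$ of $N$, we have $\omega_\alpha(t\times z)=\mu(z)$.
\end{lem}
\begin{proof}
Choose truncations $\alpha_g^+$ and elements $u(g,h)$ for $g,h\in N$, normalized by $\alpha_1^+=\id$ and $u(1,g)=u(g,1)=1$. Choose also $v_g\in\AAA^\times$, with $v_1=1$, such that $\theta\,\alpha_g^+=\Ad(v_g)\,\alpha_g^+\,\theta$. Setting $\alpha^+_{t^jg}:=\theta^j\,\alpha_g^+$, we may take
\begin{flalign}
u(tg,h)\,=\,\theta(u(g,h))\quad,\qquad u(g,th)\,=\,v_g^{-1}\,\theta(u(g,h))\quad.
\end{flalign}
Inserting this into \eqref{eqn:omega} gives $\omega(t,g,h)=\omega(g,t,h)=1$ and
\begin{flalign}\label{eqn:slant}
\theta(u(g,h))\,v_{gh}\,=\,\omega(g,h,t)\,v_g\,\alpha_g^+(v_h)\,u(g,h)\quad.
\end{flalign}
The cycle $z$ involves finitely many pairs $(g,h)$. We truncate the corresponding circuits $\alpha_g$, $\alpha_h$ and $\alpha_{gh}$ at a common cut far to the left of the cut of $\theta$. Then $(\alpha_g^+)^{-1}\,\alpha_g$ and $\theta$ act on disjoint sets of sites and hence commute. It follows that $\theta$ has the same commutator with $\alpha_g^+$ as with $\alpha_g$, so we may take $v_g=w_g$, and similarly for $h$ and $gh$. Moreover, $\alpha_g^+(w_h)=\alpha_g(w_h)$. The element $u(g,h)$ is supported near the far cut, so it is fixed by $\theta$ and commutes with $w_{gh}$. Therefore \eqref{eqn:slant} reduces to $\omega(g,h,t)=\mu(g,h)$, and the claim follows from \eqref{eqn:shuffle}.
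\end{proof}

\begin{theo}\label{theo:mixed}
Let $N$ be a finitely presented group. A class $\lambda\in H^2(N;\U)$ is the mixed anomaly of a spin chain action of $\bbZ\times N$ if and only if it is inflated from a finite quotient of $N$.
\end{theo}
\begin{proof}
Suppose first that $\lambda$ is inflated from a finite quotient $Q$ of order $m$. Since $m$ annihilates $H_2(Q)$, the K\"unneth theorem embeds $H_3(Q)\oplus H_2(Q)$ into $H_3(\bbZ/m\times Q)$. By Lemma \ref{lem:inflation}, the class that is trivial on $H_3(N)$ and equal to $\lambda$ on $t\times H_2(N)$ is therefore inflated from $\bbZ/m\times Q$. It is realized by Proposition \ref{propo:finite}.
\sk

Conversely, let $\lambda$ be the mixed anomaly of $\alpha$. The group $H_2(N)$ is finitely generated because $N$ is finitely presented, so we can apply Theorem \ref{theo:rectification} with $A=t\times H_2(N)$. Let $\beta$ be the resulting periodic action over a finite field $\bbK$, and let $\theta$ and $\mu$ be the data \eqref{eqn:defect} for $\beta$. By \eqref{eqn:kernels} and Lemma \ref{lem:defect}, the homomorphisms that $\lambda$ and $\mu$ define on $H_2(N)$ have the same kernel. In view of Lemma \ref{lem:inflation}, it suffices to show that the class of $\mu$ is inflated from a finite quotient of $N$.
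\sk

We use the presentation of $G$ that is obtained by adjoining $t$ to a finite presentation $N=\langle S^\prime\,\vert\,R^\prime\rangle$. Let $F^\prime$ be the free group on $S^\prime$ and $\mathcal{R}\subseteq F^\prime$ the normal closure of $R^\prime$. Choose elements $w_s$ as in \eqref{eqn:defect}, for $s\in S^\prime$. They extend uniquely to a map $\widetilde{w}:F^\prime\to\AAA_\bbK^\times$ with
\begin{flalign}\label{eqn:crossed}
\widetilde{w}_{ff^\prime}\,=\,\widetilde{w}_f\,\beta_f(\widetilde{w}_{f^\prime})\quad,
\end{flalign}
and this map satisfies $\theta\,\beta_f=\Ad(\widetilde{w}_f)\,\beta_f\,\theta$, for all $f\in F^\prime$. In particular, $\widetilde{w}_r$ is a scalar for $r\in\mathcal{R}$. By \eqref{eqn:crossed}, the restriction $\widetilde{w}:\mathcal{R}\to\bbK^\times$ is a homomorphism that is invariant under conjugation by $F^\prime$.
\sk

For large $L$, we may regard the $w_s$ as elements of the ring algebra \eqref{eqn:ring}. In addition to $U$, we then have a second homomorphism $U^\prime:F^\prime\to\BBB_L^\times$, defined by $U^\prime_s:=w_s\,U_s$, which describes the ring with a defect. We take $L$ so large that none of the light cones associated with the finitely many words in $R^\prime$ wraps around the ring. Then
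\begin{flalign}\label{eqn:ratio}
U_r\in\bbK^\times\quad,\qquad U_r^\prime\,=\,\widetilde{w}_r\,U_r\quad,
\end{flalign}
for all $r\in R^\prime$. Both properties are preserved under products, inverses and conjugation by $F^\prime$, hence they hold for all $r\in\mathcal{R}$. So $U$ and $U^\prime$ define projective representations of $N$, and we denote by $Q$ the image of $N$ in the finite group $\BBB_L^\times/\bbK^\times\times\BBB_L^\times/\bbK^\times$.
\sk

Choose a section $\sigma:N\to F^\prime$ with $\sigma(1)=1$ and define $r(g,h)\in\mathcal{R}$ as in \eqref{eqn:rgh}. We may compute $\mu$ using $w_g=\widetilde{w}_{\sigma(g)}$. From \eqref{eqn:crossed} we find that $w_g\,\beta_g(w_h)=\widetilde{w}_{r(g,h)}\,w_{gh}$, which together with \eqref{eqn:ratio} gives
\begin{flalign}
\mu(g,h)\,=\,\widetilde{w}_{r(g,h)}^{\,-1}\,=\,U_{r(g,h)}\big/U^\prime_{r(g,h)}\quad.
\end{flalign}
The numerator and the denominator are the multipliers of the two projective representations. Their classes are inflated from $Q$, hence so is the class of $\mu$.
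\end{proof}

\begin{rem}\label{rem:open}
Theorem \ref{theo:mixed} restricts the anomalies of an arbitrary group $G$, by pulling back along homomorphisms $\bbZ\times N\to G$. In view of Theorems \ref{theo:uniform} and \ref{theo:mixed} and Corollary \ref{cor:good}, one may ask whether the hypothesis of uniform range can be dropped from Theorem \ref{theo:uniform} altogether. We do not know the answer.
\end{rem}


\section{\label{sec:examples}Examples: Anomalies that no spin chain carries}
We shall now exhibit classes of finite order, which therefore pass the determinant test of Lemma \ref{lem:det}, that are not anomalies of any spin chain action. The last example shows that finite presentability is needed in Theorem \ref{theo:rf}.

\begin{ex}[A group without anomalous actions]
Higman's group
\begin{flalign}
\Gamma\,=\,\big\langle a_i~,~i\in\bbZ/4~\big\vert~a_{i+1}\,a_i\,a_{i+1}^{-1}=a_i^2\big\rangle
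\end{flalign}
has no non-trivial finite quotients and its generators have infinite order \cite{Higman}. Its presentation complex is aspherical \cite{DyerVasquez}. Let $G$ be obtained from $\bbZ^3$ by amalgamating three copies of $\Gamma$, where $a_0$ in the $j$-th copy is identified with the $j$-th basis vector. Then $G$ has a finite $3$-dimensional classifying space, and the Mayer-Vietoris sequence gives $H_3(G)\cong H_3(\bbZ^3)\cong\bbZ$. Hence $H^3(G;\U)\cong\U$ contains classes of every finite order. Since $G$ is generated by the three copies of $\Gamma$, the group $G_\rf$ is trivial. By Theorem \ref{theo:rf}, no non-trivial class is realized.
\end{ex}

\begin{ex}[An amenable group that acts faithfully]
Let $G$ be Houghton's group of those permutations of $\{1,2,3\}\times\bbN$ that are translations on each of the three rays outside of a finite set. It is finitely presented \cite{Brown} and fits into an extension
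\begin{flalign}
1~\longrightarrow~\Sigma_\infty~\longrightarrow~G~\longrightarrow~\bbZ^2~\longrightarrow~1\quad,
\end{flalign}
where $\Sigma_\infty$ is the group of finitely supported permutations. In particular, $G$ is elementary amenable. It acts faithfully on a spin chain with three qubits per site, by permuting the qubits at the sites in $\bbN\subseteq\bbZ$.
\sk

The groups $H_q(\Sigma_\infty;\bbZ[\frac{1}{2}])$ vanish for $q=1,2$ and equal $\bbZ/3$ for $q=3$ \cite{Nakaoka}. The action of $\bbZ^2$ on them is trivial, because conjugation by an element of $G$ agrees on every finite subgroup of $\Sigma_\infty$ with an inner automorphism. Since $\bbZ^2$ has homological dimension $2$, the Lyndon-Hochschild-Serre spectral sequence gives $H_3(G;\bbZ[\frac12])\cong\bbZ/3$. This provides a class $\omega\in H^3(G;\U)$ of order $3$. The alternating group $A_\infty$ is infinite and simple, hence it is contained in $\Res(G)$. The quotient $G/A_\infty$ has a normal subgroup of order $2$ with quotient $\bbZ^2$, so that $H_3(G/A_\infty;\bbZ[\frac12])=0$. It follows that $\omega$ is not inflated from $G/A_\infty$, and a fortiori not from $G_\rf$. By Theorem \ref{theo:rf}, it is not realized.
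\end{ex}

\begin{ex}[An arithmetic group]
Consider the finitely presented group $N=\Sp_{2n}(\bbZ)$, for $n\geq 2$. Its preimage $\widetilde{N}$ in the universal cover of $\Sp_{2n}(\bbR)$ is a central extension by $\bbZ$, whose class we denote by $e\in H^2(N;\bbZ)$. Deligne proved that every finite index subgroup of $\widetilde{N}$ contains $2\bbZ$ \cite{Deligne}. For $\zeta\in\U$, let $\zeta^e\in H^2(N;\U)$ be the image of $e$ under $1\mapsto\zeta$. If $\zeta^e$ is inflated from a finite quotient, then it is the class of a finite-dimensional projective representation. This lifts to a linear representation of $\widetilde{N}$ in which $1\in\bbZ$ acts by $\zeta$. Finitely generated linear groups are residually finite by Malcev's theorem, so Deligne's theorem forces $\zeta^2=1$.
\sk

Let now $\zeta$ be a root of unity of order at least $3$. The class in $H^3(\bbZ\times N;\U)$ that is trivial on $H_3(N)$ and has mixed part $\zeta^e$ has finite order, and by Theorem \ref{theo:mixed} it is not realized. Note that the group $\bbZ\times\Sp_{2n}(\bbZ)$ is residually finite.
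\end{ex}

\begin{ex}[Finite generation is not sufficient]
Let $(Y,\tau)$ be an infinite minimal subshift. Its topological full group consists of the homeomorphisms of the form $y\mapsto\tau^{k(y)}(y)$ with $k:Y\to\bbZ$ continuous. The commutator subgroup $D$ of this group is infinite, simple and finitely generated \cite{Matui}. Identifying an orbit of $\tau$ with $\bbZ$, the full group acts on the qubit chain by permutations of the sites with bounded displacement, and $D$ acts with trivial index.
\sk

Choose a non-empty clopen subset $B\subseteq Y$ that is disjoint from $\tau(B)$, and list the sites in $B$ as $\cdots<b_{-1}<b_0<b_1<\cdots$. Let $t$ be the permutation
\begin{flalign}
b_j~\longmapsto~b_{j+1}\quad,\qquad b_j+1~\longmapsto~b_{j-1}+1
\end{flalign}
that fixes all other sites. It is the commutator of the first return map of $B$ and the involution that exchanges $B$ with $\tau(B)$, hence $t\in D$. Let $g$ and $h$ act by conjugation with the Pauli matrices $\sigma^1$ and $\sigma^3$, respectively, at every site $b_j$. The group $G$ of QCAs generated by $D$, $g$ and $h$ is finitely generated, and $t$, $g$ and $h$ commute with each other.
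\sk

A truncation $\theta$ of $t$ is given by $b_j\mapsto b_{j+1}$ for $j\geq 0$, by $b_j+1\mapsto b_{j-1}+1$ for $j\geq 1$ and by $b_0+1\mapsto b_0$. It maps the set of all $b_j$ onto the set of all $b_j$ with $j\neq 0$. In \eqref{eqn:defect} we may therefore take $w_g=\sigma^1$ and $w_h=\sigma^3$ at the site $b_0$, which gives $\mu(g,h)=-\mu(h,g)$. By Lemma \ref{lem:defect}, the anomaly takes the value $-1$ on the cycle $t\times([g\vert h]-[h\vert g])$. The class of this cycle vanishes in $H_3(G_\rf)$, because $t\in D\subseteq\Res(G)$. Hence this anomaly is not inflated from $G_\rf$, and in particular not from any finite quotient.
\end{ex}


\end{document}
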